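# SCHRÖDINGER-LIKE EQUATIONS WITHOUT STATISTICAL INDEPENDENCE: THE COMPLEX EFFECTIVE MASS AND THE DETERMINISTIC LIMIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic evolution equations are derived from stochastic, distribution-free Hamiltonians without assuming that the Hamiltonian and the wave function are independent. The Hamiltonian is a discrete or continuum kernel of range $\varepsilon$, driven by a reversible Markov process with time scale $\tau$, and its fluctuations need not be small. As $\varepsilon\to0$, the averaged wave function obeys a Schrödinger equation whose effective mass is a complex function of $\varepsilon^2/\tau$. Apart from an explicit degenerate case, the realizations become deterministic if and only if the scales $\tau$ and $\varepsilon^2$ separate, and the averaged Hamiltonian gives the right limit if and only if $\tau\ll\varepsilon^2$. The damping between the two regimes obeys an exact sum rule. With a spectral gap, a finite range and smooth data, the error in the average is $O(\varepsilon^2+\tau)$, uniformly in $\varepsilon^2/\tau$. The limit theorem includes Coulomb potentials and many particles in a common medium.

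## 1. Introduction

This paper determines which deterministic equation follows from a stochastic Schrödinger-like equation. Costanza [1] replaced the distributions in the usual Hamiltonian by a kernel of finite range plus a diagonal term. After averaging over realizations and shrinking the range, a Taylor series gave the Schrödinger equation. With $\hbar=1$, the equations of this type studied here are

$$
i\partial_t\psi(x,t)=\frac1{\varepsilon^2}\int a\Big(\frac t\tau,\frac x\varepsilon,z\Big)\big[\psi(x,t)-\psi(x+\varepsilon z,t)\big]\,\nu(dz)+V(x)\psi(x,t), \tag{1}
$$

where $a$ is a stationary random field and the initial state $\psi_0$ is deterministic. The continuum kernel of [1] corresponds to a constant $a$ and a measure $\nu$ that is uniform on a cube.

The average in [1] rests on the assumption $\mathbb E[H\psi]=\mathbb E[H]\,\mathbb E[\psi]$, which is very restrictive. Each realization conserves the norm, so

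$$
\mathbb E\|\psi-\mathbb E\psi\|^2=\|\psi_0\|^2-\|\mathbb E\psi\|^2. \tag{2}
$$

If the average factorizes, $\mathbb E\psi$ evolves with the self-adjoint operator $\mathbb E[H]$ and the right side vanishes. Thus factorization holds only when $\psi$ is not random at all.

What, then, is the limit of Eq.(1) when the correlations between $H$ and $\psi$ are kept? It will be proved that the average converges to the solution $\varphi_\kappa$ of

$$
i\partial_t\varphi=H_\kappa\varphi:=-\nabla\cdot A(\kappa)\nabla\varphi+V\varphi,\qquad \varphi(0)=\psi_0,\qquad \kappa=\lim\frac{\varepsilon^2}{\tau}\in[0,\infty], \tag{3}
$$

where $A(\kappa)$ is a complex symmetric matrix. Unless the kernel is degenerate, in the sense of Section 4, there are three regimes.

| Scaling | $A(\kappa)$ | Realizations |
|---|---|---|
| $\tau\ll\varepsilon^2$ | real, given by the averaged kernel | converge to $\varphi_\kappa$ |
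| $\tau\sim\varepsilon^2$ | not real | remain random |
| $\tau\gg\varepsilon^2$ | real, different from the averaged value | converge to $\varphi_\kappa$ |

Several related limits are known. For deterministic kernels, an $O(\varepsilon^2)$ local limit is proved in [2], also with nonlinear terms. Static random kernels were homogenized in [3], and Schrödinger equations with static periodic coefficients are treated in [4]. Time-dependent kernels that are periodic in space have been homogenized for the dissipative, heat-type equation [5]. An averaging principle for a rapidly fluctuating magnetic potential with a fixed spatial scale is proved in [6].

The closest result is that of Gu and Ryzhik [7]. They showed that a weak, Gaussian, time-dependent potential produces a complex effective *potential* and a loss of norm to high frequencies. Here the noise lies in the kinetic term, is neither weak nor Gaussian, and needs no mixing rate in space, and all ratios $\varepsilon^2/\tau$ are covered. To my knowledge, the complex mass in Eq.(3), the criterion for a deterministic limit and the uniform error bound are new.

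The averaging formula used below is Pillet's [8], combined with a Fourier transform as in Kang and Schenker [9]. Regularized correctors come from [10]. Spectral representations of effective coefficients, and coercive complex forms, are familiar from the theory of composites [11]. These tools fit together because the kinetic energy and the Markov generator are both nonnegative. The averaged problem is therefore coercive, uniformly in $\varepsilon^2/\tau$.

Section 2 solves the simplest lattice. Section 3 sets up the general model, and Section 4 constructs $A(\kappa)$. Section 5 derives Eq.(3), and Section 6 estimates its error. Section 7 gives extensions, Section 8 decides when a true Schrödinger equation results, and Section 9 concludes.

## 2. The discrete one-dimensional lattice

Consider the chain

$$
i\varepsilon^2\dot\psi_n=a_n(\psi_n-\psi_{n+1})+a_{n-1}(\psi_n-\psi_{n-1}),\qquad a_n=1+\beta(-1)^n s(t), \tag{4}
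$$

where $0<\beta<1$ and $s(t)=\pm1$ is stationary and flips at rate $1/(2\tau)$. Put $\psi_n=e^{ipn}(f+(-1)^ng)$ with $p=\varepsilon k$, $f(0)=1$ and $g(0)=0$. Then

$$
i\varepsilon^2\dot f=(2-2\cos p)f+2i\beta\sin p\;sg,\qquad
i\varepsilon^2\dot g=(2+2\cos p)g-2i\beta\sin p\;sf .
$$

Let $y=\mathbb E f$, $w=\mathbb E[sg]$ and $\kappa=\varepsilon^2/\tau$. The differentiation formula $\dot w=\mathbb E[s\dot g]-w/\tau$ of [12] closes the averaged system exactly:

$$
i\varepsilon^2\frac d{dt}\begin{pmatrix}y\\ w\end{pmatrix}
=\begin{pmatrix}2-2\cos p&2i\beta\sin p\\ -2i\beta\sin p&2+2\cos p-i\kappa\end{pmatrix}\begin{pmatrix}y\\ w\end{pmatrix}. \tag{5}
$$

This evolution is a contraction. Uniformly in $\kappa$, the matrix has an eigenvector $(1,O(p))$ with eigenvalue $p^2A(\kappa)+O(p^4)$, where

$$
A(\kappa)=1-\frac{4\beta^2}{4-i\kappa}. \tag{6}
$$

Hence $y(t)=e^{-itA(\kappa)k^2}+O(\varepsilon)$ for fixed $k$ and $t$.

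Factorization would set $w=0$ and give $A=1$, which is correct only for $\kappa\to\infty$. For $\kappa\to0$ one finds the harmonic mean $1-\beta^2$. In between, $\operatorname{Im}A<0$ and the averaged wave decays.

## 3. The continuum and the $d$-dimensional lattice

Let $\Lambda=\mathbb R^d$ or $\mathbb Z^d$. Write $[x]=x$ in the first case, and let $[x]$ be the componentwise integer part in the second. The following hypotheses hold throughout.

**(H1)** A standard probability space $(\Omega,P)$ carries a measurable, measure-preserving action $\sigma_z$ of $\Lambda$. The medium $\omega(s)$ is a measurable, stationary, reversible Markov process with law $P$. Its semigroup on $\mathfrak h=L^2(\Omega)$ is $e^{-sB}$, where $B\ge0$ is self-adjoint and commutes with the shifts $T_zu=u\circ\sigma_z$.

**(H2)** The measure $\nu$ on $\Lambda$ is finite and even, and $0<\int(k\cdot z)^2\nu(dz)<\infty$ for $k\ne0$. The measurable coefficient $a$ satisfies $0<a_-\le a(\omega,z)\le a_+$ and $a(\sigma_z\omega,-z)=a(\omega,z)$.

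**(H3)** The medium is ergodic in time and in space. That is, $u$ is constant if $Bu=0$, and also if $T_zu=u$ for $\nu$-almost every $z$.

**(H4)** $V$ is real, and $\|Vf\|\le\delta\|\Delta f\|+C_\delta\|f\|$ for every $\delta>0$. This includes Coulomb potentials of either sign in $d=3$.

Examples are the chain of Section 2 and independently flipping bonds on $\mathbb Z^d$. A continuum example is the kernel of [1] multiplied by $F(\omega(0))F(\omega(z))$. Here $F$ lies between two positive constants, and $\omega$ is a Gaussian field with covariance $e^{-|s|-|x|^2}$.

The precise meaning of Eq.(1) is $i\partial_t\psi=[K(\omega(t/\tau))+V]\psi$ in $L^2(\mathbb R^d)$, where

$$
K(\omega)\psi(x)=\varepsilon^{-2}\int a(\sigma_{[x/\varepsilon]}\omega,z)\,[\psi(x)-\psi(x+\varepsilon z)]\,\nu(dz) \tag{7}
$$

is bounded, self-adjoint and nonnegative. For $\Lambda=\mathbb Z^d$ the equation decouples over the translates of $\varepsilon\mathbb Z^d$, and the $L^2$ norm averages over those translates.

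Expand $\psi(t)$ in its norm-convergent Dyson series in $K$, and condition on $\omega(t/\tau)=\omega$. By the Markov property and reversibility, each free factor $e^{-isV}$ becomes $e^{-isV}e^{-sB/\tau}$. Summing the series gives Pillet's formula

$$
\Psi(t):=\mathbb E[\psi(t)\mid\omega(t/\tau)=\omega]=e^{-t(iK+iV+B/\tau)}\psi_0 , \tag{8}
$$

with a contraction semigroup on $L^2(\mathbb R^d;\mathfrak h)$.

Now pass to the *moving frame* $\Phi(x,\omega)=\Psi(x,\sigma_{-[x/\varepsilon]}\omega)$. This unitary change commutes with $B$ and $V$, fixes deterministic functions, and preserves $\mathbb E\psi=\int\Phi\,dP$. To describe $K$ in this frame, define

$$
\mathcal K=L^2\big(\Omega\times\Lambda,\tfrac12a\,dP\,d\nu\big),\qquad (D_pu)(\cdot,z)=e^{ip\cdot z}T_zu-u,\qquad D=D_0 .
$$

The substitution $(\omega,z)\mapsto(\sigma_z\omega,-z)$ shows that $D_p^\dagger D_pu=\int a\,(u-e^{ip\cdot z}T_zu)\,\nu(dz)$. Therefore $i\partial_t\Phi=(G+V)\Phi$, where $G$ is the Fourier multiplier

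$$
G(k)=\varepsilon^{-2}D_{\varepsilon k}^\dagger D_{\varepsilon k}-i\tau^{-1}B. \tag{9}
$$

Its form, defined on $\mathcal D=\operatorname{dom}B^{1/2}$, is

$$
g_k(v,u)=\varepsilon^{-2}\langle D_{\varepsilon k}v,D_{\varepsilon k}u\rangle-i\tau^{-1}\mathcal E(v,u),\qquad \mathcal E(v,u)=\langle B^{1/2}v,B^{1/2}u\rangle .
$$

Inner products are antilinear in the first entry, and a star denotes complex conjugation.

One elementary fact will be used repeatedly. Let $c=c_1-ic_2$, where $c_1,c_2$ are nonnegative forms and $\|u\|_c^2=c_1(u,u)+c_2(u,u)$ defines a Hilbert norm. Then

$$
\operatorname{Re}\big[e^{i\pi/4}c(u,u)\big]=2^{-1/2}\|u\|_c^2 . \tag{10}
$$

By the Lax–Milgram lemma, the equation $c(\cdot,u)=f$ has a unique solution for each bounded antilinear functional $f$, and $\|u\|_c\le\sqrt2\,\|f\|$.

## 4. The effective mass

Let $\mathcal P$ be the closure of $D\mathcal D$ in $\mathcal K$, and let $\Pi$ be the orthogonal projection onto it. Every $Y\in\mathcal P$ has $\int Y(\omega,z)\,dP=0$ for almost every $z$.

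By (H3), the map $J:Du\mapsto B^{1/2}u$ is well defined on $D\mathcal D$. Suppose that $Du_n\to Y$ and $B^{1/2}u_n\to f$. Along a subsequence, $(T_z-1)u_n\to Y(\cdot,z)$ in $\mathfrak h$ for almost every $z$. Since $B^{1/2}$ is closed and commutes with $T_z$,

$$
B^{1/2}Y(\cdot,z)=(T_z-1)f . \tag{11}
$$

This has two consequences.

- If $Y=0$, then $f$ is constant and has zero mean, so $f=0$. Thus $J$ is closable, and its closure is again called $J$.
- If $f=0$, then $Y(\cdot,z)$ is constant and has zero mean, so $Y=0$. Thus $M=J^\dagger J$ is a nonnegative self-adjoint operator on $\mathcal P$ with trivial kernel.

For $k\in\mathbb R^d$, let $\ell_k\in\mathcal K$ be the function $k\cdot z$. Put $F_k=-(1-i\kappa M)^{-1}\Pi\ell_k$ for $\kappa<\infty$, and $F_k=0$ for $\kappa=\infty$. For $0<\kappa<\infty$, $F_k$ is the unique element of $\operatorname{dom}J$ such that

$$
\langle Dv,\ell_k+F_k\rangle-i\kappa\langle B^{1/2}v,JF_k\rangle=0\qquad\forall v\in\mathcal D. \tag{12}
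$$

For $\kappa=0$, Eq.(12) holds without its second term.

Let $\mu_k$ be the spectral measure of $M$ in the vector $\Pi\ell_k$. The symmetric matrix $A(\kappa)$ is defined by

$$
k\cdot A(\kappa)k=\langle\ell_k,\ell_k+F_k\rangle=\|\ell_k\|^2-\int_{(0,\infty)}\frac{\mu_k(ds)}{1-i\kappa s}. \tag{13}
$$

In an isotropic medium, $A=1/(2m_{\rm eff})$. The end values $A_\infty=A(\infty)$ and $A_0=A(0)$ are real:

$$
k\cdot A_\infty k=\frac12\int\mathbb E[a(\cdot,z)]\,(k\cdot z)^2\nu(dz),\qquad
k\cdot A_0k=\|(1-\Pi)\ell_k\|^2\ge\frac{a_-}2\int(k\cdot z)^2\nu(dz).
$$

The last inequality is Jensen's, since $\Pi\ell_k$ has zero mean. The matrix $A_\infty$ is the one predicted by factorization, and $A_0$ is the homogenized matrix of the frozen medium, as in [3].

Write $\Gamma=-\operatorname{Im}A$. Eq.(13) gives

$$
k\cdot\Gamma(\kappa)k=\int\frac{\kappa s}{1+\kappa^2s^2}\,\mu_k(ds). \tag{14}
$$

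The integrand is at most $1/2$, and its integral against $d\kappa/\kappa$ is $\pi/2$. The total mass of $\mu_k$ is $k\cdot(A_\infty-A_0)k$.

Finally, $D^\dagger\ell_k=-k\cdot b$, where

$$
b(\omega)=\int z\,a(\omega,z)\,\nu(dz).
$$

Hence $\mu_k=0$ exactly when $k\cdot b=0$ almost surely. The kernel is called *degenerate* if $b=0$ almost surely. Together these facts prove the following.

**Result 1.** *The matrix $A(\kappa)$ is continuous on $[0,\infty]$, and $0<A_0\le\operatorname{Re}A(\kappa)\le A_\infty$. Moreover,*

$$
0\le\Gamma(\kappa)\le\tfrac12(A_\infty-A_0),\qquad \int_0^\infty\Gamma(\kappa)\,\frac{d\kappa}\kappa=\frac\pi2\,(A_\infty-A_0). \tag{15}
$$

*If the kernel is degenerate, $A(\kappa)=A_\infty$ for all $\kappa$. Otherwise $A_0\ne A_\infty$, and $k\cdot\Gamma(\kappa)k>0$ for almost every $k$ whenever $0<\kappa<\infty$.*

The constant $1/2$ is optimal, since Eq.(6) attains it at $\kappa=4$.

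By Result 1, $i\nabla\cdot A\nabla$ generates a contraction semigroup and has domain $H^2$. A dissipative perturbation with relative bound less than one preserves these properties [13, Theorem 1.7.1]. By (H4), $e^{-itH_\kappa}$ is therefore a contraction semigroup, and the Schwartz functions form a core for $H_\kappa$. It is unitary for $\kappa=0$ and $\kappa=\infty$.

## 5. The deterministic evolution equation

Let $\varepsilon\to0$ with $\kappa_\varepsilon=\varepsilon^2/\tau\to\kappa\in[0,\infty]$, and write $A=A(\kappa)$. The time $\tau$ itself need not tend to zero. In the first two steps $k$ is fixed, $\ell=\ell_k$ and $F=F_k$.

### 5.1 The corrector

Define $\chi=\chi_k\in\mathcal D$, which is linear in $k$, by

$$
c(v,\chi):=\varepsilon^2\langle v,\chi\rangle+\langle Dv,D\chi\rangle-i\kappa_\varepsilon\mathcal E(v,\chi)=-\langle Dv,\ell\rangle\qquad\forall v\in\mathcal D. \tag{16}
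$$

Eq.(10) gives $\varepsilon\|\chi\|+\|D\chi\|\le C|k|$. It will now be shown that

$$
\varepsilon\chi\to0\ \text{ in }\mathfrak h,\qquad D\chi\to F\ \text{ in }\mathcal K. \tag{17}
$$

Fix $\delta>0$. If $\kappa=\infty$, choose $Y$ with $\|\Pi\ell-MY\|\le\delta$, which is possible because $M$ has dense range. Since $\langle Dv,MY\rangle=\langle B^{1/2}v,JY\rangle$,

$$
|c(v,\chi)|\le\big(\delta+\kappa_\varepsilon^{-1/2}\|JY\|\big)\|v\|_c .
$$

Thus $\limsup\|\chi\|_c\le\sqrt2\,\delta$.

If $\kappa<\infty$, choose $\eta\in\mathcal D$ with $\|D\eta-F\|\le\delta$. When $\kappa>0$, require also $\|B^{1/2}\eta-JF\|\le\delta$. Eqs.(12,16) give

$$
c(v,\chi-\eta)=-\varepsilon^2\langle v,\eta\rangle+\langle Dv,F-D\eta\rangle+i\langle B^{1/2}v,\kappa_\varepsilon B^{1/2}\eta-\kappa JF\rangle,
$$

where $\kappa JF$ is omitted if $\kappa=0$. By Eq.(10), $\limsup\|\chi-\eta\|_c\le\sqrt2(1+\sqrt\kappa)\delta$. Since $\delta$ is arbitrary, Eq.(17) follows in all cases.

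### 5.2 The corrected plane wave

Write $D_{\varepsilon k}=D+\varepsilon R_\varepsilon$, where $R_\varepsilon u=\varepsilon^{-1}(e^{i\varepsilon k\cdot z}-1)T_zu$. Then $\|R_\varepsilon\|\le C|k|$. By dominated convergence in $z$, $R_\varepsilon$ tends to $R_0=i(k\cdot z)T_z$ in operator norm. Introduce the norm

$$
\|v\|_k^2=\|v\|^2+\varepsilon^{-2}\|D_{\varepsilon k}v\|^2+\tau^{-1}\mathcal E(v,v).
$$

For $u=1+i\varepsilon\chi$,

$$
\varepsilon^{-1}D_{\varepsilon k}u=i(\ell+D\chi)+r,\qquad r=(R_\varepsilon-R_0)1+i\varepsilon R_\varepsilon\chi\to0 .
$$

Substituting this into $g_k$ and using Eq.(16) gives

$$
g_k(v,u)=-i\varepsilon\langle v,\chi\rangle+\varepsilon^{-1}\langle D_{\varepsilon k}v,r\rangle+\langle v,f_\varepsilon\rangle,\qquad f_\varepsilon=iR_\varepsilon^\dagger(\ell+D\chi).
$$

The first two terms are $o(1)\|v\|_k$. Also $f_\varepsilon\to f_0=iR_0^\dagger(\ell+F)$, whose mean is $\langle\ell,\ell+F\rangle=k\cdot Ak$.

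The function $f_0-k\cdot Ak$ is orthogonal to $\ker D$ by (H3). It therefore lies within any given distance $\delta$ of some $D^\dagger Y$, and

$$
|\langle v,D^\dagger Y\rangle|\le\|Dv\|\,\|Y\|\le\varepsilon(1+C|k|)\|Y\|\,\|v\|_k .
$$

Consequently the best constant $\rho_\varepsilon(k)$ in

$$
\big|g_k(v,1+i\varepsilon\chi_k)-(k\cdot Ak)\langle v,1\rangle\big|\le\rho_\varepsilon(k)\|v\|_k \tag{18}
$$

tends to zero for each $k$. The same formulas give $\rho_\varepsilon(k)\le C(1+|k|)^2$.

### 5.3 Convergence of the evolution

Put $w_\varepsilon(k)=(1+k\cdot Ak)(1+G(k))^{-1}1$. Eqs.(10,18) give

$$
\|w_\varepsilon(k)-1-i\varepsilon\chi_k\|_k\le\sqrt2\,\big(\rho_\varepsilon(k)+\varepsilon\|\chi_k\|\big).
$$

Hence $w_\varepsilon(k)\to1$ in $\mathfrak h$, and $\|w_\varepsilon(k)\|\le C(1+|k|)^2$.

For a Schwartz function $\phi$, define $\hat\Phi_\varepsilon=w_\varepsilon\hat\phi$. Dominated convergence gives $\Phi_\varepsilon\to\phi$ in $H^2(\mathbb R^d;\mathfrak h)$, so $V\Phi_\varepsilon\to V\phi$ by (H4). By construction, $G\Phi_\varepsilon=\phi-\Phi_\varepsilon-\nabla\cdot A\nabla\phi$. Thus

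$$
\Phi_\varepsilon\to\phi,\qquad (G+V)\Phi_\varepsilon\to H_\kappa\phi . \tag{19}
$$

The Trotter–Kato theorem [13, Theorem 1.6.1] now applies. It states that contraction semigroups converge strongly, uniformly on bounded time intervals, if their generators converge as in Eq.(19) on a core of the limit generator. The limit may act on a closed subspace, here that of the deterministic functions.

It follows that $\Phi(t)\to\varphi_\kappa(t)$. Averaging over $\omega$, and using $\|\psi(t)\|=\|\psi_0\|$, proves the main limit theorem.

**Result 2.** *Assume (H1)–(H4), and let $\varepsilon\to0$ with $\varepsilon^2/\tau\to\kappa\in[0,\infty]$. For every $\psi_0\in L^2(\mathbb R^d)$, uniformly for $t$ in bounded subsets of $[0,\infty)$,*

$$
\|\mathbb E\psi(t)-\varphi_\kappa(t)\|\to0,\qquad \mathbb E\|\psi(t)-\varphi_\kappa(t)\|^2\to\|\psi_0\|^2-\|\varphi_\kappa(t)\|^2 . \tag{20}
$$

## 6. The error of the deterministic equation

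In this section, assume in addition that:

- $\nu$ has bounded support;
- $B\ge\gamma>0$ on functions of zero mean;
- $V\in W^{4,\infty}$.

The three media listed in Section 3 satisfy the first two conditions. Let $0<\varepsilon,\tau\le1$ be arbitrary, and put $\kappa=\varepsilon^2/\tau$, $A=A(\kappa)$ and $h=(\varepsilon^2+\tau)^{1/2}$. Constants are independent of $\varepsilon$ and $\tau$.

### 6.1 The dispersion relation

Let $\theta(k)$ be the function of zero mean such that $g_k(v,1+\theta)=0$ for all $v\in\mathcal D$ of zero mean. Put $\lambda(k)=g_k(1,1+\theta)$. For real $k$, one has $|g_k(v,1)|\le C|k|\,\varepsilon^{-1}\|D_{\varepsilon k}v\|$. Eq.(10) and the gap show that $\theta$ exists, and that

$$
G(k)(1+\theta(k))=\lambda(k)1,\qquad \|\theta(k)\|\le C\sqrt\tau\,|k|,\qquad |\lambda(k)|\le C|k|^2 . \tag{21}
$$

Next let $k=\zeta e$, where $e$ is a real unit vector and $\zeta$ is complex, with $|\zeta|\le c_0/h$. Continue $g_k$ analytically by writing $D_{\varepsilon k^*}v$ in its first entry. For $u$ of zero mean,

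$$
\|R_\varepsilon u\|\le C|\zeta|\,\|u\|\le C|\zeta|\sqrt\tau\,\|u\|_{g_0}\le Cc_0\|u\|_{g_0}.
$$

For a small fixed $c_0$, the form $g_k$ is thus a small perturbation of $g_0$ on these functions, and it remains uniformly coercive. Hence $\theta$ and $\lambda$ are analytic on this disc, with $\|\theta\|_{g_0}\le C|\zeta|$ and $|\lambda|\le C|\zeta|^2$.

Write the term of $\theta$ that is linear in $k$ as $i\varepsilon\chi^0_k$. It satisfies

$$
\langle Dv,\ell_k+D\chi^0_k\rangle-i\kappa\mathcal E(v,\chi^0_k)=0 .
$$

By Eq.(12), $D\chi_k^0=F_k$. The quadratic term of $\lambda$ is therefore $k\cdot Ak$.

Since $a$ is real and $B$ is real and self-adjoint, $g_k(v,u)=g_{-k}(u^*,v^*)$. With $\tilde\theta(k)=\theta(-k)^*$, this gives

$$
g_k(1+\tilde\theta(k),u)=\lambda(-k)\langle1,u\rangle\qquad\forall u\in\mathcal D . \tag{22}
$$

Taking $u=1+\theta(k)$ shows that $\lambda(k)=\lambda(-k)$, both on the disc and for all real $k$.

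The function $\lambda(\zeta e)/\zeta^2-e\cdot Ae$ is thus bounded and analytic on the disc, and it vanishes to second order at the origin. By the Schwarz lemma it is at most $Ch^2|\zeta|^2$ in modulus. Using Eq.(21) for $|k|>c_0/h$, one obtains

$$
|\lambda(k)-k\cdot Ak|\le C|k|^2\min(1,h^2|k|^2)\qquad\forall k\in\mathbb R^d. \tag{23}
$$

### 6.2 The evolution

Let $\|\psi_0\|_{H^4}=1$ and $0\le t\le T$. Write $\Phi=m+Z$, where $m=\mathbb E\psi$ and $Z$ has zero mean.

The multiplier $e^{-itG}$ is a contraction on each Sobolev space $H^j$, and $V$ is bounded on $H^j$ for $0\le j\le4$. The evolutions generated by $G+V$ and by $H_\kappa$ are therefore uniformly bounded on these spaces. The gap gives

$$
\frac d{dt}\|\Phi\|_{H^3}^2\le-\frac{2\gamma}\tau\|Z\|_{H^3}^2+C\|\Phi\|_{H^3}^2,\qquad\text{so}\qquad\int_0^T\|Z\|_{H^3}^2\,dt\le C\tau. \tag{24}
$$

A bound at each time is also needed. Regard $\theta$, $\lambda$ and $k\cdot Ak$ as Fourier multipliers. By Eq.(21),

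$$
(i\partial_t-G-V)(1+\theta)\varphi_\kappa=(k\cdot Ak-\lambda)\varphi_\kappa+\theta H_\kappa\varphi_\kappa-V\theta\varphi_\kappa .
$$

Eq.(23) implies $|\lambda-k\cdot Ak|\le Ch|k|^3$, so the right side has $H^1$ norm at most $Ch$. So does $\theta\varphi_\kappa(t)$, including at $t=0$. Duhamel's formula gives $\|\Phi-(1+\theta)\varphi_\kappa\|_{H^1}\le Ch$, and hence

$$
\|Z(t)\|_{H^1}\le Ch. \tag{25}
$$

Now define $\Theta$ by $\widehat{\Theta Z}(k)=\langle\tilde\theta(k),\hat Z(k)\rangle$. By Eq.(21), $\|\Theta Z\|_{H^j}\le C\sqrt\tau\|Z\|_{H^{j+1}}$. Put $y=m+\Theta Z$, so that $y(0)=\psi_0$. Pairing the equation for $\hat\Phi$ with $1+\tilde\theta$, and using Eq.(22), gives

$$
(i\partial_t-H_\kappa)y=(\lambda-k\cdot Ak)m+\Theta VZ-H_\kappa\Theta Z .
$$

The $L^2$ norm of the right side is at most $Ch^2+C\sqrt\tau\|Z\|_{H^3}$. By Eq.(24), its time integral is at most $Ch^2$, so $\|y-\varphi_\kappa\|\le Ch^2$. Eq.(25) gives $\|y-m\|\le Ch^2$. This proves the error bound.

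**Result 3.** *Under the assumptions of this section, for all $0<\varepsilon,\tau\le1$,*

$$
\sup_{0\le t\le T}\big\|\mathbb E\psi(t)-\varphi_{\varepsilon^2/\tau}(t)\big\|\le C_T\,(\varepsilon^2+\tau)\,\|\psi_0\|_{H^4}. \tag{26}
$$

For $\tau=O(\varepsilon^2)$ this order cannot be improved in general. Already for $a\equiv1$ and $V=0$, the exact frequency is

$$
k\cdot A_\infty k-\frac{\varepsilon^2}{24}\int(k\cdot z)^4\nu(dz)+O(\varepsilon^4).
$$

## 7. Further uses and extensions

### 7.1 A heat term from a Hermitian Hamiltonian

In [1], a heat-type equation is obtained by giving the Hamiltonian imaginary values. Here a heat term appears although every realization is unitary. Indeed, Eq.(3) reads

$$
\partial_t\varphi=-i\big(-\nabla\cdot(\operatorname{Re}A)\nabla+V\big)\varphi+\nabla\cdot\Gamma\nabla\varphi .
$$

This term measures the randomness of the realizations. In the setting of Section 6, Eq.(26) gives

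$$
\mathbb E\|\psi(t)-\varphi_\kappa(t)\|^2=2\int_0^t\langle\nabla\varphi_\kappa,\Gamma(\kappa)\nabla\varphi_\kappa\rangle\,ds+O(\varepsilon^2+\tau),\qquad\kappa=\varepsilon^2/\tau . \tag{27}
$$

### 7.2 Nonlinear terms

Add to Eq.(1) a term $\mathcal N(\psi)$ that is Lipschitz on $L^2$, such as $|\psi|^2\psi/(1+|\psi|^2)$. For $\kappa=0$ or $\infty$, the solution converges in mean square to the solution of $i\partial_t\varphi=H_\kappa\varphi+\mathcal N(\varphi)$.

To see this, subtract the two Duhamel formulas. The linear propagator $U(t,s)$ is unitary and has the same law as $U(t-s,0)$. Apply Eq.(20) to the deterministic vectors $\psi_0$ and $\mathcal N(\varphi(s))$, and use dominated convergence in $s$. The error $e(t)=(\mathbb E\|\psi-\varphi\|^2)^{1/2}$ then satisfies $e(t)\le o(1)+C\int_0^te(s)\,ds$ on $[0,T]$. Gronwall's lemma completes the proof.

### 7.3 Many particles in a common medium

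Consider $\sum_{j=1}^NK_j(\omega(t/\tau))+W$, where $K_j$ acts on $x_j$ and all the particles see the same $\omega$. Suppose that $W\ge0$ satisfies (H4) on $\mathbb R^{dN}$. Then Result 2 holds with

$$
H_\kappa=-\sum_j\nabla_j\cdot A(\kappa)\nabla_j+W .
$$

For the proof, work in the original frame. The form $q$ of $Q=\sum_jK_j+W-iB/\tau$ is of the type in Eq.(10). Write $\chi_k=k\cdot\vec\chi$, and for a Schwartz function $\phi$ put

$$
C_j\phi=\varepsilon\,\vec\chi(\sigma_{[x_j/\varepsilon]}\omega)\cdot\nabla_j\phi,\qquad u=\phi+\sum_jC_j\phi .
$$

Let $g^{(j)}$ be the form of $K_j-iB/\tau$. Since $B\phi=0$,

$$
q(v,u)=\sum_jg^{(j)}(v,\phi+C_j\phi)+\sum_{l\ne j}\langle v,K_lC_j\phi\rangle+\langle v,Wu\rangle .
$$

Eq.(18) applies to each term of the first sum, with the other coordinates as parameters. For $l\ne j$, the random factor in $C_j\phi$ does not depend on $x_l$, so

$$
\langle C_j\phi,K_lC_j\phi\rangle\le C\varepsilon^2\|\vec\chi\|^2\|\phi\|_{H^2}^2\to0 .
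$$

Stationarity and Eq.(17) also give $C_j\phi\to0$ and $WC_j\phi\to0$. Therefore

$$
\big|\langle v,u\rangle+q(v,u)-\langle v,(1+H_\kappa)\phi\rangle\big|\le o(1)\|v\|_{1+q}.
$$

By Eq.(10), $\Phi_\varepsilon=(1+Q)^{-1}(1+H_\kappa)\phi$ tends to $\phi$, and then $Q\Phi_\varepsilon\to H_\kappa\phi$. This is the condition in Eq.(19), so the claim follows.

If $\Lambda=\mathbb R^d$ and $W$ is invariant under common translations of the particles, one may add $\sum_jV(x_j)$ with $V$ as in (H4). In the moving frame of particle $j$, the operator $Q$ commutes with $\partial=\sum_l\nabla_l$. Applying the preceding argument to $\partial^\alpha\phi$ gives $\partial^\alpha\Phi_\varepsilon\to\partial^\alpha\phi$ for $|\alpha|\le2$. At fixed relative coordinates, $\partial$ is the gradient in $x_j$, so (H4) yields $V(x_j)(\Phi_\varepsilon-\phi)\to0$. Eq.(19) again holds. Electrons with Coulomb repulsion in the field of fixed nuclei are thus included.

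## 8. The Schrödinger equation as a limiting case

It remains to decide when the realizations themselves become deterministic. For $\kappa=0$ or $\infty$, the evolution $S(t)=e^{-itH_\kappa}$ is unitary, and Eq.(20) gives convergence in mean square.

Let the kernel be nondegenerate and let $0<\kappa<\infty$. For every nonzero $f\in H^2$, Result 1 gives

$$
\frac d{ds}\|S(s)f\|^2\Big|_{s=0}=-2\langle\nabla f,\Gamma\nabla f\rangle<0. \tag{28}
$$

Suppose that $\|S(t)\psi_0\|=\|\psi_0\|$ for some $t>0$ and some nonzero $\psi_0\in L^2$. The vectors whose norm is preserved by $S(t/2)$ form the closed subspace $\ker(1-S(t/2)^\dagger S(t/2))$. It contains $S(s)\psi_0$ for $0\le s\le t/2$. For small $r$ it therefore contains $f=r^{-1}\int_0^rS(s)\psi_0\,ds$, which is a nonzero element of $H^2$. This contradicts Eq.(28).

Thus $\|\varphi_\kappa(t)\|<\|\psi_0\|$, and by Eqs.(2,20) the variance has a positive limit. Every sequence of ratios $\varepsilon^2/\tau$ has a subsequence converging in $[0,\infty]$. Also, for a nondegenerate kernel, $H_\kappa=H_\infty$ only if $\kappa=\infty$. These facts give the criterion.

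**Result 4.** *Assume (H1)–(H4), and let $\varepsilon\to0$ with any choice of $\tau=\tau(\varepsilon)$. If the kernel is nondegenerate, then:*

1. *For any fixed $\psi_0\ne0$ and $t>0$, the variance $\mathbb E\|\psi(t)-\mathbb E\psi(t)\|^2$ tends to zero if and only if $\min(\tau/\varepsilon^2,\varepsilon^2/\tau)\to0$.*
2. *The average converges to $e^{-itH_\infty}\psi_0$ for all $\psi_0$ and $t$ if and only if $\tau/\varepsilon^2\to0$.*

*If the kernel is degenerate, then $\psi(t)\to e^{-itH_\infty}\psi_0$ in mean square for every choice of $\tau(\varepsilon)$.*

The mean is the best deterministic approximation in mean square. So for a nondegenerate kernel with $\tau\sim\varepsilon^2$, no deterministic wave function approximates the realizations in that sense.

## 9. Conclusions

The independence assumption of [1] has been removed for reversible Markov media, and the formal Taylor limit has been replaced by convergence of solutions. The derivation has three steps: an exact equation for the conditional average, a coercivity bound that is uniform in $\varepsilon^2/\tau$, and a corrector for each plane wave.

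The equation predicted by factorization is one end of the family in Eq.(3). The other end is a Schrödinger equation with a heavier effective mass. Whenever the two masses differ, the sum rule in Eq.(15) forces damping at intermediate time scales.

Some questions remain open. The convergence of realizations is proved in mean square, not almost surely. Irreversible media and the local cubic nonlinearity are not covered. The term $\tau$ in Eq.(26) is not claimed to be optimal when $\tau\gg\varepsilon^2$. Finally, the norm of the random part of the wave has been computed, but not its law, which is known for weak potentials [7].
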